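\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{Belief identification with stakes in every proxy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Tsakas (2022, 2025) identifies beliefs under state-dependent utility by means of a proxy in which the agent has no stakes once the state is known. Choices cannot verify this assumption. We show that several proxies can take its place, even if every one of them violates it. With $K$ states and stakes that interact across at most $d$ proxies at a time, $2dK+1$ conditionally independent proxies of full rank identify the belief, and this number is sharp. The case $d=0$ is Tsakas's theorem. With an infinite sequence of conditionally independent proxies the stakes may be arbitrary, and we compute the identified set exactly. For dependent proxies we give observable conditions under which the no-stakes assumption can be dropped without adding any unverifiable assumption. We also characterize identification under general dependence, and find the optimal rate at which the identified set shrinks when stakes are bounded.
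\end{abstract}

\section{Introduction}

\subsection{Problem statement}

An agent's bets reveal the product of her probability for a state and the value she puts on a prize in that state. They do not reveal either factor. In Aumann's well-known example, as retold by \cite{Tsakas2022}, a woman's husband is seriously ill. If she bets heavily on his recovery, she may be optimistic, or she may have more use for money if he recovers.

\cite{Tsakas2022,Tsakas2025} separates the two factors with a \textit{proxy}. This is an auxiliary variable with a known distribution that the agent regards as correlated with the state. Suppose that half of all men carry a gene that is related to recovery. We ask the wife how likely it is that her husband is a carrier if he recovers, and how likely if he does not. If she answers 80\% and 40\%, the only probability of recovery consistent with the known frequency is 25\%.

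This calculation requires that, given her husband's health, her valuation of money does not depend on the gene. That is again an assumption of state-independence, and her choices cannot verify it. It fails if the gene affects the cost of care or matters for the couple's children. Can we identify her belief if she has stakes in \textit{every} proxy available to us?

\subsection{Our contribution}

We show that we can, and we determine exactly when. Stakes can distort the bets on any one proxy without limit. But a false belief about the state fits the data only if it fits all the proxies at once, and there are limits to how many proxies the same stakes can distort.

Our main result (Theorem \ref{T:main}) finds these limits for proxies that the agent regards as independent given the state. Suppose first that in each state her stakes are a sum of unknown terms, of any size, each involving at most $d$ proxies. With $K$ states, \textit{$2dK+1$ proxies of full rank identify her belief, and $2dK$ do not}. So five genes suffice for a wife whose stakes are additive across genes. No genericity is involved, and for $d=0$ we recover the single proxy of Tsakas.

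With an infinite sequence of proxies, \textit{the stakes can be left unrestricted}. A candidate belief is then consistent with the data if and only if its errors in Tsakas's linear equations form a sequence in $\ell^1$, $\ell^2$ or $c_0$. Which space applies depends on whether the analyst assumes bounded stakes, and on whether he assumes conditional independence.

We then remove conditional independence. Theorem \ref{T:observable} identifies the belief under arbitrary stakes from two conditions on observed betting odds. Its unverifiable assumptions are those of Tsakas, imposed on each proxy, minus the no-stakes assumption. Theorem \ref{T:general} gives a necessary and sufficient condition for arbitrarily dependent proxies. It also shows that, when both dependence and stakes are arbitrary, no criterion built from countably many limits and sums can exist. Theorem \ref{T:trial} treats randomized interventions with side effects.

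\subsection{Literature review}

The closest result is Theorem 1 of \cite{Tsakas2025}, which sharpens the main theorem of \cite{Tsakas2022}: under conditional no stakes, a proxy identifies the belief if and only if the conditional beliefs about it are linearly independent. The role of no-stakes conditions in elicitation was set out by \cite{KadaneWinkler1988}. Other solutions to the identification problem use different data or different preferences. They include hypothetical choices \citep{KSV1983}, moral hazard \citep{Dreze1987}, contingent menus \citep{Sadowski2013}, stochastic choice \citep{Lu2019} and ambiguity \citep{Mononen2024}. We use ordinary choices of an expected utility maximizer.

Tsakas compares his assumption to the exclusion restriction on an instrument. In that analogy, our paper corresponds to the work on invalid instruments. There, one typically assumes that most instruments are valid \citep{Kang2016}, or that their direct effects are uncorrelated with their strength \citep{Kolesar2015}. Here all the proxies may be invalid, and all may be biased in the same direction. The idea that one weighting function cannot distort many independent risks at once is familiar from arbitrage pricing \citep{Ross1976}.

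Our tools are classical. We use the dichotomy of \cite{Kakutani1948}, the mixing argument of \cite{Renyi1958} and the duality argument of \cite{Douglas1964}. Two constructions adapt the facts that lacunary Fourier coefficients of bounded functions fill $\ell^2$ and those of integrable functions fill $c_0$ \citep[see][]{Zygmund1959}. The counting in the finite case resembles the standard lower bound on the rational degree of the parity function.

\subsection{Structure of the paper}

Section \ref{S:problem} sets up the model, and Section \ref{S:main} states the main result. Section \ref{S:dependent} deals with dependent proxies. Section \ref{S:practice} gives error bounds and discusses the limits of the method. The proofs are in the Appendix.

\section{The identification problem}\label{S:problem}

\subsection{What choices reveal}

Let $S$ be a state space with $2\le K<\infty$ elements. There are $n$ finite sets $T_1,T_2,\dots$, where $1\le n\le\infty$. We write $T=\prod_iT_i$ and give $\Omega=S\times T$ the product $\sigma$-algebra. An act is a measurable map from $\Omega$ to lotteries over a finite set of prizes. The analyst observes the agent's preferences over acts.

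A \textit{model} is a pair $(u,\pi)$ such that $f\mapsto\int u_\omega(f(\omega))\,d\pi$ represents these preferences. Here $\pi$ is a countably additive belief on $\Omega$ whose marginal $\pi_S$ has full support, each $u_\omega$ is affine in the lottery, and the utility of each prize is integrable. There are two fixed prizes, $x^+$ and $x^-$, of which the first is known to be better in every contingency:
\[
w_s(t):=u_{(s,t)}(x^+)-u_{(s,t)}(x^-)>0 .
\]
We call $w_s$ the agent's \textit{stakes} in the proxies at $s$.

Let $\kappa_s$ be her belief about $T$ conditional on $s$, and let $\kappa_{s,i}$ be its marginal on $T_i$. Primes mark the corresponding objects in a second model. Throughout, $\|\cdot\|$ is the $\ell^1$ norm of a finite vector.

For an event $A$, consider the bet that pays $x^+$ on $A$ and $x^-$ otherwise. Let $\beta(A)$ be its matching probability, so that the bet is indifferent to the constant lottery $\beta(A)x^++(1-\beta(A))x^-$. Then $\beta$ is observable, and
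\begin{equation}\label{E:beta}
\beta(A)=\frac{\int_Aw\,d\pi}{\int_\Omega w\,d\pi}.
\end{equation}
We write $\beta_s$ for the distribution on $T$ that $\beta$ induces given $s$, with marginals $\beta_{s,i}$ on $T_i$ and $\beta_{s,ij}$ on $T_i\times T_j$. These are the conditional probabilities that the agent reports under a binarized scoring rule. The identification problem takes the following familiar form.

\begin{lemma}\label{L:data}
A belief $\pi'$ belongs to some model of the agent's preferences if and only if it is equivalent to $\pi$, i.e., has the same null events. In any such model, $w'_s$ is almost surely proportional to $w_s\,d\kappa_s/d\kappa'_s$.
\end{lemma}

\subsection{Proxies and stakes}

We want to identify the agent's actual belief $\mu\in\Delta(S)$. As in \cite{Tsakas2022}, each proxy $T_i$ satisfies two conditions.
\begin{itemize}
\item[$(P_1)$] \textsc{Objective marginal:} The marginal of $\pi$ on $T_i$ is a known distribution $p_i$.
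\item[$(P_2)$] \textsc{Uninformative event:} For a known $E_i\subseteq T_i$ with $e_i:=p_i(E_i)>0$, we have $\pi_S(\cdot\,|\,t_i\in E_i)=\mu$.
\end{itemize}
For genes or demographic characteristics, $E_i=T_i$ and $\mu=\pi_S$. We do not assume that the joint distribution of the proxies is known. Two further properties will be invoked only where stated.
\begin{itemize}
\item[$(P_3)$] \textsc{Full rank of $T_i$:} The vectors $\kappa_{s,i}$, $s\in S$, are linearly independent.\footnote{This is the condition in \cite{Tsakas2025}. The 2022 version asks that disjoint events in $S$ induce different conditional beliefs, and treats this as equivalent. For $K\ge3$ it is weaker: three distinct collinear beliefs satisfy it unless the middle one equals the conditional average of the other two.}
\item[$(CI)$] \textsc{Conditional independence:} $\kappa_s=\bigotimes_i\kappa_{s,i}$ for every $s$.
\end{itemize}

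\begin{definition}\textsc{(Classes of stakes).}
Stakes are \textit{of order $d$} if each $w_s$ is a finite sum of functions that depend on at most $d$ proxies each. They are \textit{$\Gamma$-bounded} if $\sup w_s\le\Gamma\inf w_s$ for each $s$, and \textit{bounded} if this holds for some $\Gamma<\infty$. They are \textit{arbitrary} if no restriction is imposed.
\end{definition}

These properties need only hold almost surely. None of them restricts how utility varies across $S$. Tsakas's no-stakes assumption gives order $0$. Stakes of order $1$ arise, for instance, when utility is a sum of components that each depend on one proxy.

\begin{definition}\textsc{(Identification).}
A model of the agent's preferences, or its belief, is \textit{admissible} if the model satisfies the analyst's assumptions. These always include $(P_1)$, and $(P_2)$ with some $\mu'$ in place of $\mu$. They also include a class of stakes, and possibly $(CI)$. The \textit{identified set} consists of the beliefs $\mu'$ of all admissible models. If it equals $\{\mu\}$, we say that $\mu$ is \textit{identified}.
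\end{definition}

The true model is always taken to be admissible. Note that we cannot just delete the no-stakes assumption from Tsakas's theorem. If $n$ is finite and $\pi$ has full support, Lemma \ref{L:data} shows that $\lambda\otimes p_1\otimes\dots\otimes p_n$ is admissible under bounded stakes for every full-support $\lambda\in\Delta(S)$. So we need either some structure on the stakes or infinitely many proxies.

\section{Belief identification by several proxies}\label{S:main}

\subsection{Main identification result}

For $v\in\R^S$, define
\[
\rho_i(v):=\Bigl\|\sum_{s\in S}v_s\kappa_{s,i}\Bigr\|,\qquad \rho(v):=(\rho_i(v))_i,\qquad \mu^v(s):=\mu(s)\Bigl(1+\frac{v_s}{\pi_S(s)}\Bigr).
\]
If we replace $\pi_S$ by $\pi_S+v$ and keep the conditional beliefs fixed, then $\rho_i(v)$ is the resulting error in $(P_1)$ for proxy $i$. Condition $(P_3)$ says that $\rho_i(v)>0$ for all $v\neq0$. As usual, $\ell^1$, $\ell^2$ and $c_0$ denote the sequences that are absolutely summable, square summable and convergent to zero.

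\begin{theorem}[Main identification result]\label{T:main}
Suppose that the agent's belief satisfies $(P_1)$, $(P_2)$ and $(CI)$, and that all the probabilities $\kappa_{s,i}(t_i)$ are at least some $\varepsilon>0$.
\begin{itemize}
\item[(a)] Let $n<\infty$, and let the analyst assume $(CI)$ and stakes of order $d$. If $n>2dK$, then $\mu$ is identified for every utility function with stakes of order $d$ if and only if
\begin{equation}\label{E:count}
\#\{i:\rho_i(v)>0\}\ge2dK+1\quad\text{for all }v\ne0 .
\end{equation}
If $n\le2dK$, and either $K\ge3$ or $\mu=\pi_S$, then identification fails for some such utility function.
\item[(b)] Let $n=\infty$, and let the space $\mathcal X$ depend on the analyst's assumptions as follows:
\begin{center}
\begin{tabular}{l|cc}
 & $(CI)$ assumed & $(CI)$ not assumed\\ \hline
bounded stakes & $\ell^1$ & $\ell^2$\\
arbitrary stakes & $\ell^2$ & $c_0$
\end{tabular}
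\end{center}
Whatever the agent's stakes are within the assumed class, the identified set is
\[
\{\mu^v:\ \rho(v)\in\mathcal X\text{ and }\pi_S+v\gg0\}.
\]
Hence $\mu$ is identified if and only if $\rho(v)\notin\mathcal X$ for all $v\ne0$.
\end{itemize}
\end{theorem}

For $n=1$ and $d=0$, condition $(CI)$ is vacuous and (\ref{E:count}) is $(P_3)$, so part (a) is Tsakas's theorem. The proof that (\ref{E:count}) is sufficient does not use $\varepsilon$, and it only needs every $3d+1$ proxies to be conditionally independent.

Any $2dK+1$ proxies of full rank satisfy (\ref{E:count}), but no single proxy has to have full rank. For instance, $2dK+K-1$ binary proxies suffice if every $K-1$ of the vectors $(\kappa_{s,i}(1))_{s\in S}$ form a basis of $\R^S$ together with $(1,\dots,1)$.

To read part (b), take $K=2$ and let $a_i=\|\kappa_{s_1,i}-\kappa_{s_2,i}\|$ measure the relevance of proxy $i$. Under $(CI)$, the belief is identified with bounded stakes if and only if $\sum_ia_i=\infty$, and with arbitrary stakes if and only if $\sum_ia_i^2=\infty$. The analyst can dispense with both assumptions if and only if $a_i\not\to0$.

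\subsection{An illustration}

\begin{example}\label{X:genes}\textsc{(Five genes).}
Each of five genes is carried by half of all men. The wife attaches probability $0.4$ to recovery ($s_1$). She regards the genes as conditionally independent, each being present with probability $0.8$ given $s_1$ and $0.3$ given $s_2$. She has no stakes in them at $s_1$. At $s_2$ each gene makes care more expensive, and $w_{s_2}=3+5m$, where $m$ is the number of genes present.

For each gene she reports $0.8$ given $s_1$, and $0.3+5(0.21)/10.5=0.4$ given $s_2$. The single-proxy method therefore returns $0.25$ five times. Comparing the five answers gives no warning that they are wrong.

Her bets on several genes together reveal the error. Fix a state, and let $b_i$ be the bias in her report on gene $i$. With stakes of order $1$, a product of two or three distinct gene indicators, each centered at its actual conditional probability, has mean zero under $\beta_s$. It follows that the second and third mixed central moments of $\beta_s$ are $C_{jk}=-b_jb_k$ and $C_{ijk}=2b_ib_jb_k$. So
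\[
b_i=-\frac{C_{ijk}}{2C_{jk}}\qquad\text{whenever }C_{jk}\ne0 .
\]
At $s_2$ she reports $0.15$ for any two genes and $0.054$ for any three. This gives $C_{jk}=-0.01$, $C_{ijk}=0.002$ and $b_i=0.1$. At $s_1$ all covariances vanish, so at most one report is biased, and the four others suffice. We recover $\mu(s_1)=(0.5-0.3)/(0.8-0.3)=0.4$. \hfill$\triangleleft$
\end{example}

\section{Dependent proxies}\label{S:dependent}

In this section the agent need not satisfy $(CI)$, and the analyst does not assume it.

\subsection{Observable conditions}

\begin{theorem}\label{T:observable}
Assume $(P_1)$ and $(P_2)$ with $n=\infty$ and $\inf_ie_i>0$, and let the stakes be arbitrary. Suppose that the agent's reports satisfy
\begin{itemize}
\item[(i)] $\lim_i\|\beta_{s,ij}-\beta_{s,i}\otimes\beta_{s,j}\|=0$ for all $s$ and $j$;
\item[(ii)] $\limsup_i\|\sum_sv_s\beta_{s,i}\|>0$ for all $v\ne0$.
\end{itemize}
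Then $\mu$ is identified. The marginal $\pi_S$ is the unique $\lambda\in\R^S$ with
\begin{equation}\label{E:limit}
\lim_i\Bigl\|\sum_s\lambda(s)\beta_{s,i}-p_i\Bigr\|=0,
\end{equation}
and $\mu(s)=\pi_S(s)\lim_i\beta_{s,i}(E_i)/e_i$.
\end{theorem}

Conditions (i) and (ii) are properties of the observed preferences, and they only involve conditional bets on one or two proxies. When they hold, Tsakas's equations become correct in the limit, whatever the stakes are.

\subsection{A general characterization}

Let $Y_{s,i}$ be $1/e_i$ times the indicator of the event that the state is $s$ and $t_i\in E_i$. Condition $(P_2)$ says that $\E_\pi Y_{s,i}=\mu(s)$. Let $V$ be the linear span of all functions of a single proxy and all differences $Y_{s,i}-Y_{s,1}$. The analyst knows the expectation of every $F\in V$. We say that a probability measure $\nu$ on $\Omega$ has the \textit{replication property} if
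\[
\inf_{F\in V}\E_\nu|Y_{s,1}-F|=0\quad\text{for every }s .
\]

\begin{theorem}\label{T:general}
Assume $(P_1)$ and $(P_2)$.
\begin{itemize}
\item[(a)] With bounded stakes, $\mu$ is identified if and only if $\beta$ has the replication property.
\item[(b)] With arbitrary stakes, $\mu$ is identified if and only if every admissible belief has the replication property.
\item[(c)] Let $K=2$, $n=\infty$ and $E_i=T_i=\{0,1\}$. There is no Borel set $B\subseteq\Delta(\Omega)\times\prod_i\Delta(T_i)$ such that, for every agent, $\mu$ is identified with arbitrary stakes if and only if $(\beta,(p_i)_i)\in B$.
\end{itemize}
\end{theorem}

In (c), $\Delta(\Omega)$ has the weak topology. Any condition obtained from the odds on finitely many proxies at a time by countably many sums, limits and rank computations defines a Borel set. So (b) cannot be reduced to a condition like the one in (a), or like those in Theorem \ref{T:main}.

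\subsection{Randomized interventions}

Suppose now that the husband takes part in a factorial trial of $n$ drugs, each with side effects that the wife cares about. Independently assigned treatments are typically dependent given the outcome, so $(CI)$ is not appropriate. On the other hand, the analyst knows their joint distribution. We therefore treat $T$ as a single proxy, whose uninformative event might be that all treatments are placebos.

\begin{theorem}\label{T:trial}
Let $n<\infty$ and let $\pi$ have full support. The analyst assumes only that the marginal $\pi_T$ is known, that $\mu=\pi_S(\cdot|E)$ for a known nonempty $E\subseteq T$, and that stakes are of order $d$. Suppose that the agent's belief has the logit form
\[
\pi_S(s|t)=\frac{R_s(t)}{\sum_{s'}R_{s'}(t)},\qquad R_s(t)=\prod_{i=1}^nr_{s,i}(t_i),
\]
where, for each $i$, the vectors $r_{s,i}\in\R^{T_i}$, $s\in S$, are positive and linearly independent. If $n\ge2dK+1$, then $\pi$ is the only admissible belief, so $\mu$ is identified. If $n\le4d$, identification fails for some stakes of order $d$.
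\end{theorem}

For $n=1$ the logit form is no restriction, so $d=0$ again gives Tsakas's result. The threshold is exact for $K=2$. For $K\ge3$ and $d\ge1$ we have not determined where it lies between $4d+1$ and $2dK+1$.

\section{Belief identification in practice}\label{S:practice}

\subsection{Error bounds}

An analyst with finitely many proxies may prefer to bound the size of the stakes rather than their order. Let $e=\min_ie_i$, and let $\sigma=\min_{\|v\|=1}\frac1n\sum_i\rho_i(v)$ measure the average relevance of the proxies.

\begin{proposition}\label{P:rate}
Let $n<\infty$, and let the analyst assume $(P_1)$, $(P_2)$, $(CI)$ and $\Gamma$-bounded stakes.
\begin{itemize}
\item[(a)] If $\sigma>0$, every $\mu'$ in the identified set satisfies
\[
\|\mu'-\mu\|\le\frac{3\log\Gamma}{2e\sigma n}.
\]
\item[(b)] Suppose that the agent in fact has stakes of order $0$, that all $\kappa_{s,i}(t_i)\ge\varepsilon>0$, and that $K\ge3$ or $\mu=\pi_S$. Then some $\mu'$ in the identified set satisfies
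\[
\|\mu'-\mu\|\ge\varepsilon\min\Bigl\{\varepsilon,\ \min_s\pi_S(s),\ \frac{\varepsilon\log\Gamma}{2n}\Bigr\}.
\]
\end{itemize}
\end{proposition}

The rate $(\log\Gamma)/n$ is therefore optimal. At a given average relevance, doubling the number of proxies compensates for squaring the bound on the stakes.

\subsection{Limits of the method}

We retain expected utility, $(P_1)$ and $(P_2)$. The results with $n=\infty$ also rely on countable additivity and on expected utility being finite. They give no finite-sample guarantee unless the stakes are restricted, as in Proposition \ref{P:rate}.

Leaving both the stakes and the dependence unrestricted demands a lot of the proxies. If $E_i=T_i$ for all $i$, the replication property implies that the agent regards the state as determined by the entire sequence $t$. Theorem \ref{T:general} shows that this cannot be avoided. No such requirement arises in Theorems \ref{T:main}(a) and \ref{T:trial}. Nor does it arise with bounded stakes and $(CI)$: if $K=2$ and $a_i$ is of order $1/i$, the belief is identified although $\kappa_{s_1}$ and $\kappa_{s_2}$ are equivalent.

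\appendix
\numberwithin{equation}{section}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs}

\begin{proof}[\textup{\textbf{Proof of Lemma \ref{L:data}}}]
Every model satisfies (\ref{E:beta}) with the same $\beta$. So the measures $w\pi$ and $w'\pi'$ are proportional. As $w$ and $w'$ are positive, $\pi$ and $\pi'$ are equivalent, and conditioning on $s$ gives the formula for $w'_s$. Conversely, if $\pi'$ is equivalent to $\pi$, then $u'=(d\pi/d\pi')u$ gives every act the same expected utility under $\pi'$ as $u$ does under $\pi$.
\end{proof}

We use the theorem of \cite{Kakutani1948} in the following form. Two product measures $\bigotimes_i\kappa_i$ and $\bigotimes_i\kappa'_i$ with equivalent factors are equivalent if and only if $\sum_iH_i<\infty$, where $H_i=\sum_{t_i}\bigl(\sqrt{\kappa_i(t_i)}-\sqrt{\kappa'_i(t_i)}\bigr)^2$.

The first lemma bounds how far a change of stakes can move the marginals.

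\begin{lemma}\label{L:upper}
Let $\kappa,\kappa'$ be equivalent probability measures on $T$. Put $h=d\kappa'/d\kappa$ and $\delta_i=\|\kappa_i-\kappa'_i\|$.
\begin{itemize}
\item[(i)] If both are product measures, and $w\kappa=w'\kappa'$ for almost surely positive functions $w,w'$ of order $d$, then $\delta_i>0$ for at most $2d$ indices.
\item[(ii)] If both are product measures and $c\le h\le cG$ for some $c>0$, then $\sum_i\delta_i\le\frac12\log G$.
\item[(iii)] If $\kappa$ is a product measure, and either $\kappa'$ is a product measure or $h$ is bounded, then $\sum_i\delta_i^2<\infty$.
\item[(iv)] If $n=\infty$ and $\lim_i\|\kappa_{ij}-\kappa_i\otimes\kappa_j\|=0$ for each $j$, then $\delta_i\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $\delta_i>0$ on a set $J$ of $2d+1$ indices. For $i\in J$ choose $t_i^*$ with $\kappa_i(t_i^*)\ne\kappa_i'(t_i^*)$, and put
\[
Z_i=\one\{t_i=t_i^*\}-\kappa_i(t_i^*),\qquad Z'_i=\one\{t_i=t_i^*\}-\kappa'_i(t_i^*).
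\]
Then
\[
\prod_{i\in J}(Z_i-Z_i')=\sum_{A\subseteq J}(-1)^{|J\setminus A|}\prod_{i\in A}Z_i\prod_{i\in J\setminus A}Z'_i .
\]
The left side is a nonzero constant, so its integral against $w\kappa$ is nonzero. Consider a term on the right with $|A|\ge d+1$. Each summand of $w$ omits some coordinate $i\in A$. Under $\kappa$, the factor $Z_i$ has mean zero and is independent of that summand and the other factors jointly. So the term integrates to zero against $w\kappa$. Every remaining term has $|J\setminus A|\ge d+1$, and for the same reason it integrates to zero against $w'\kappa'=w\kappa$. This is a contradiction.

(ii) On the support of $\kappa_i$ let $h_i=\kappa'_i/\kappa_i$, and put $o_i=\log(\max h_i/\min h_i)$. The product $h_1\cdots h_m$ is a conditional expectation of $h$, so it lies in $[c,cG]$. Hence $\sum_io_i\le\log G$. If $\delta_i>0$, let $A=\{h_i>1\}$. The log-odds of $A$ under $\kappa'_i$ and under $\kappa_i$ differ by at most $o_i$. The log-odds function has derivative at least $4$, so $\delta_i=2(\kappa_i'(A)-\kappa_i(A))\le o_i/2$.

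(iii) By Cauchy--Schwarz, $\delta_i^2\le4H_i$, so the first case follows from Kakutani's theorem. In the second case, the functions $h_i-1=\E_\kappa[h|t_i]-1$ are the projections of $h-1$ on mutually orthogonal subspaces of $L^2(\kappa)$. Therefore $\sum_i\delta_i^2\le\sum_i\E_\kappa(h_i-1)^2\le\E_\kappa(h-1)^2<\infty$.

(iv) This is the argument of \cite{Renyi1958}. Choose $A_i\subseteq T_i$ with $\kappa'_i(A_i)-\kappa_i(A_i)=\delta_i/2$, and put $Z_i=\one\{t_i\in A_i\}-\kappa_i(A_i)$. Then $|Z_i|\le1$, and $\E_\kappa[Z_iZ_j]\to0$ for each $j$. So $\E_\kappa[Z_ig]\to0$ for every $g$ in the closed span of the $Z_j$ in $L^2(\kappa)$. The same holds trivially on its orthogonal complement. Since $L^2$ is dense in $L^1$ and $|Z_i|\le1$, it holds for every $g\in L^1(\kappa)$. Taking $g=h$ gives $\delta_i\to0$.
\end{proof}

The second lemma shows that the three sequence spaces cannot be reduced.

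\begin{lemma}\label{L:lower}
For each $\varepsilon>0$ there is $\eta>0$ with the following property. Let $\kappa$ be an infinite product measure with all $\kappa_i(t_i)\ge\varepsilon$. Let $z_i\in\R^{T_i}$ have coordinates summing to zero, and put $\rho_i=\|z_i\|$. Take a cell of the table in Theorem \ref{T:main}, and suppose that $(\rho_i)_i$ lies in its space $\mathcal X$ with norm at most $\eta$. Then there is a probability measure $\kappa'$, equivalent to $\kappa$, with marginals $\kappa_i-z_i$. In the first column it is a product measure. In the first row $d\kappa'/d\kappa$ is bounded away from zero and infinity.
\end{lemma}

\begin{proof}
We take $\eta\le\varepsilon/4$, so that $|z_i/\kappa_i|\le\rho_i/\varepsilon\le1/4$.

\textit{First column.} Let $\kappa'=\bigotimes_i(\kappa_i-z_i)$. Since $H_i\le\rho_i^2/\varepsilon$, it is equivalent to $\kappa$ when $\rho\in\ell^2$. When $\rho\in\ell^1$, the products $\prod_{i\le m}(1-z_i/\kappa_i)$ converge uniformly to a function bounded away from zero and infinity, which is the density.

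\textit{Second column, first row.} Consider the space of finite sums $F=\sum_i\phi_i(t_i)$ with $\E_\kappa\phi_i=0$. We have $\max\phi_i^2\le\E_\kappa\phi_i^2/\varepsilon$. By independence, $\E_\kappa F^4\le C^2(\E_\kappa F^2)^2$ with $C^2=3+1/\varepsilon$. H\"older's inequality $\E F^2\le(\E|F|)^{2/3}(\E F^4)^{1/3}$ then gives $(\E_\kappa F^2)^{1/2}\le C\,\E_\kappa|F|$. The functional $\Lambda(F)=-\sum_i\sum_{t_i}z_i(t_i)\phi_i(t_i)$ is well defined, because $\phi_i=\E_\kappa[F|t_i]$. It satisfies
\[
|\Lambda(F)|\le\sum_i\rho_i\max|\phi_i|\le\eta\,\varepsilon^{-1/2}(\E_\kappa F^2)^{1/2}\le\eta\,\varepsilon^{-1/2}C\,\E_\kappa|F| .
\]
Choose $\eta$ so that the last coefficient is at most $1/4$. By the Hahn--Banach theorem there is $g$ with $|g|\le1/4$ and $\E_\kappa[gF]=\Lambda(F)$ for all such $F$. The density $1+g-\E_\kappa g$ lies in $[1/2,3/2]$ and has the required marginals.

\textit{Second column, second row.} Put $\alpha_i=(2/\varepsilon)\sup_{j\ge i}\rho_j$. This sequence is at most $1/2$ and decreases to zero. So there is a finite random integer $N\ge0$ with $\Pr(N\ge i)=\alpha_i$ for $i\ge1$. Given $N$, draw the coordinates independently, from $\kappa_i-z_i/\alpha_i$ if $i\le N$ and from $\kappa_i$ otherwise. For $i\le N$ we have $\alpha_i>0$ and $|z_i/\alpha_i|\le\varepsilon/2$. Each of these laws changes finitely many factors and keeps them positive, so it is equivalent to $\kappa$. Their mixture $\kappa'$ is then equivalent to $\kappa$, and its $i$-th marginal is $\kappa_i-z_i$.
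\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:main}}}]
\textit{Preliminaries.} Put $\theta_s=\mu(s)/\pi_S(s)$. Conditions $(P_1)$ and $(P_2)$ read
\[
\sum_s\pi_S(s)\kappa_{s,i}=p_i,\qquad\kappa_{s,i}(E_i)=e_i\theta_s .
\]
For an admissible $\pi'$, write $\lambda=\pi'_S$, $v=\lambda-\pi_S$, $\theta'_s=\mu'(s)/\lambda(s)$ and $\delta_{s,i}=\|\kappa_{s,i}-\kappa'_{s,i}\|$. Subtracting the equations for the two models gives $\sum_sv_s\kappa_{s,i}=\sum_s\lambda(s)(\kappa_{s,i}-\kappa'_{s,i})$, and hence
\begin{equation}\label{E:compare}
\rho_i(v)\le\sum_s\lambda(s)\delta_{s,i},\qquad e_i|\theta'_s-\theta_s|\le\tfrac12\delta_{s,i}.
\end{equation}

For the constructions, take any $v\in\R^S$ and put $z_i=\sum_sv_s\kappa_{s,i}$. Then $z_i(T_i)=\sum_sv_s$ and $z_i(E_i)=e_i\sum_sv_s\theta_s$. Call $v$ \textit{balanced} if both sums vanish. Since $e_i\ge\varepsilon$, every $v$ with $\inf_i\rho_i(v)=0$ is balanced. A nonzero balanced vector exists if $K\ge3$ or $\mu=\pi_S$.

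Let $v$ be balanced with $\lambda:=\pi_S+v\gg0$, so that $\sum_s\lambda(s)\kappa_{s,i}=p_i+z_i$. A belief $\pi'$ with marginal $\lambda$ satisfies $(P_1)$ and $(P_2)$ with $\mu'=\mu^v$ provided that
\begin{equation}\label{E:construct}
\sum_s\lambda(s)\kappa'_{s,i}=p_i\quad\text{and}\quad\kappa'_{s,i}(E_i)=\kappa_{s,i}(E_i)\quad\text{for all }s,i.
\end{equation}
Since $\theta_s\ge\varepsilon$, we have $\|\mu^v-\mu\|\ge\varepsilon\|v\|$.

\medskip\noindent\textit{Part (a), sufficiency.} Let $\pi'$ be admissible. By Lemmas \ref{L:data} and \ref{L:upper}(i), for each $s$ at most $2d$ indices have $\delta_{s,i}>0$. So outside a set of at most $2dK$ indices, $\delta_{s,i}=0$ for all $s$. By (\ref{E:compare}) and (\ref{E:count}), $v=0$. As $n>2dK$, some index lies outside this set, so (\ref{E:compare}) also gives $\theta'=\theta$. Hence $\mu'=\mu$.

\medskip\noindent\textit{Part (a), failure of identification.} Suppose that $n>2dK$ and (\ref{E:count}) fails, or that $n\le2dK$ and one of the two stated conditions holds. In both cases there is a balanced $v\ne0$ with $z_i\ne0$ for at most $2dK$ indices. Partition these indices into $2K$ possibly empty sets $A_s,B_s$, $s\in S$, of size at most $d$. Let $\pi'$ have marginal $\lambda=\pi_S+v$ and satisfy $(CI)$, with
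\[
\kappa'_{s,i}=\begin{cases}\kappa_{s,i}-z_i/\lambda(s)&\text{if }i\in A_s\cup B_s,\\ \kappa_{s,i}&\text{otherwise.}\end{cases}
\]
After scaling $v$ down, $\lambda$ and all these vectors are positive, and (\ref{E:construct}) holds. Give the agent utility zero for every prize other than $x^+$, and stakes $w_s=\prod_{i\in A_s}\kappa'_{s,i}/\kappa_{s,i}$. By Lemma \ref{L:data}, $\pi'$ belongs to a model of her preferences with $w'_s$ proportional to $\prod_{i\in B_s}\kappa_{s,i}/\kappa'_{s,i}$. Both $w$ and $w'$ are of order $d$, and $\mu^v\ne\mu$.

\medskip\noindent\textit{Part (b).} Let $\pi'$ be admissible. By Lemma \ref{L:data}, $\kappa'_s$ is equivalent to $\kappa_s$, and under bounded stakes the density is bounded away from zero and infinity. Parts (ii)--(iv) of Lemma \ref{L:upper} give $(\delta_{s,i})_i\in\mathcal X$ in all four cells. By (\ref{E:compare}), $\rho(v)\in\mathcal X$. Since $\delta_{s,i}\to0$ and $e_i\ge\varepsilon$, we also get $\theta'=\theta$. Hence $\mu'=\mu^v$.

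Conversely, let $\rho(v)\in\mathcal X$ and $\lambda=\pi_S+v\gg0$. Then $v$ is balanced. Choose $m$ such that $(\rho_i(v))_{i>m}$ has norm at most $\eta$ in $\mathcal X$. For each $s$, Lemma \ref{L:lower} gives a law for the coordinates $i>m$ with marginals $\kappa_{s,i}-z_i$. For $i\le m$, put
\[
\kappa'_{s,i}(t_i)=\kappa_{s,i}(A)\,p_i(t_i)/p_i(A)>0,
\]
where $A$ is whichever of $E_i$ and $T_i\setminus E_i$ contains $t_i$. Let $\kappa'_s$ be the product of these $m$ distributions and the law of the remaining coordinates. Since $z_i(E_i)=z_i(T_i\setminus E_i)=0$, condition (\ref{E:construct}) holds for every $i$. By Lemmas \ref{L:data} and \ref{L:lower}, the belief with marginal $\lambda$ and conditionals $\kappa_s'$ is admissible. So $\mu^v$ is in the identified set. The last claim follows because any $v$ with $\rho(v)\in\mathcal X$ can be scaled down until $\pi_S+v\gg0$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:observable}}}]
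Let $\pi'$ be any admissible belief, possibly $\pi$ itself. Then $\kappa'_s$ is equivalent to $\beta_s$. By (i) and Lemma \ref{L:upper}(iv), applied with $\kappa=\beta_s$, we have $\|\kappa'_{s,i}-\beta_{s,i}\|\to0$. So $(P_1)$ implies that $\pi'_S$ solves (\ref{E:limit}), and by (ii) the solution is unique. By $(P_2)$, $\mu'(s)=\pi'_S(s)\kappa'_{s,i}(E_i)/e_i$ for every $i$. As $\inf_ie_i>0$, letting $i\to\infty$ gives the stated formula.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:general}}}]
\textit{Parts (a) and (b).} A belief satisfies $(P_1)$ and $(P_2)$ exactly when it gives every $F\in V$ the same expectation as $\pi$. By Lemma \ref{L:data}, such a belief is admissible under arbitrary stakes if and only if it is equivalent to $\beta$. Under bounded stakes, its density with respect to $\beta$ must in addition be bounded away from zero and infinity. In both cases the admissible beliefs form a convex set.

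Suppose that all of them have the replication property. For an admissible $\pi'$, put $\nu=(\pi+\pi')/2$. For every $F\in V$,
\[
|\mu(s)-\mu'(s)|=|\E_\pi(Y_{s,1}-F)-\E_{\pi'}(Y_{s,1}-F)|\le2\,\E_\nu|Y_{s,1}-F| .
\]
Hence $\mu'=\mu$. Conversely, suppose that the property fails at $s$ for an admissible $\pi'$. By the Hahn--Banach theorem there is $g$ with $|g|\le1/2$, $\E_{\pi'}[gF]=0$ for all $F\in V$, and $\E_{\pi'}[gY_{s,1}]\ne0$. Since $V$ contains the constants, $(1+g)\pi'$ is an admissible belief. It yields a different actual belief from $\pi'$, so $\mu$ is not identified.

This proves (b). It also proves (a), since under bounded stakes the $L^1$ norms of $\beta$ and of any admissible belief are equivalent.

\medskip\noindent\textit{Part (c).} A tree is a subset of the set $\N^{<\N}$ of finite sequences that is closed under initial segments. Trees form a closed subset of $2^{\N^{<\N}}$, and the set of trees with an infinite branch is not Borel \citep[Section 27.A]{Kechris1995}. It suffices to map trees continuously to data so that identification fails exactly for the trees with an infinite branch.

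Let $D=(\N^{<\N}\times\{0,1\})\cup\{*_0,*_1,\dots\}\cup\{\circ\}$. Put $L_m=(\N^m\times\{0\})\cup\{*_m\}$. Let $C_a$ consist of all $(b,j)$ such that $b$ extends $a$ by one term and $j\in\{0,1\}$. Enumerate as $A_1,A_2,\dots$ the sets
\[
L_m,\qquad(L_m\setminus\{(a,0)\})\cup\{(a,1)\},\qquad(L_m\setminus\{(a,0)\})\cup C_a\qquad(m\ge0,\ a\in\N^m).
\]
Map $D$ into $\Omega$ by letting $t_i$ be the indicator of $A_i$, and letting the state be $s_2$ at $\circ$ and $s_1$ elsewhere.

Fix positive summable weights on $D$, with weight $2^{-m}$ on $*_m$. For a tree $\tau$, obtain $D_\tau$ from $D$ by deleting the points $(a,j)$ with $a\notin\tau$. Let $\nu_\tau$ be the normalized restriction of the weights to $D_\tau$. Take an agent with $w\equiv1$ whose belief is the image of $\nu_\tau$. The probability of each cylinder is continuous in $\tau$, so the data $(\beta,(p_i)_i)$ are too.

Densities on $\Omega$ pull back to $D$. So the admissible beliefs are exactly the images of the measures $\nu_\tau+g$ that are positive at every point of $D_\tau$, where $g$ is a finite signed measure on $D_\tau$ with $g(D)=0$ and $g(A_i)=0$ for all $i$. The last condition is equivalent to
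\begin{equation}\label{E:tree}
g(L_m)=0,\qquad g(a,0)=g(a,1)=g(C_a)\qquad\text{for all $m$ and $a$.}
\end{equation}
If $g(a,0)\ne0$, then (\ref{E:tree}) gives a one-term extension $b$ of $a$ with $g(b,0)\ne0$, and necessarily $b\in\tau$. Iterating produces an infinite branch. So if $\tau$ has none, $g$ vanishes at every $(a,j)$, then at every $*_m$, and finally at $\circ$. In that case $\mu$ is identified.

Suppose instead that $\tau$ has an infinite branch, with initial segments $a_m\in\N^m$ for $m\ge0$. Put $g(a_m,0)=g(a_m,1)=c2^{-m}$, $g(*_m)=-c2^{-m}$, $g(\circ)=-2c$, and $g=0$ elsewhere. For small $c>0$ this meets all the requirements, and it changes the probability of $s_2$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:trial}}}]
Take an admissible model, and scale its utility so that $w\pi=w'\pi'$. Then $\pi'_T=\pi_T$ is equivalent to
\begin{equation}\label{E:logit}
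\sum_sR_s\,\frac{w_s-w'_s}{w'_s}=0\quad\text{on }T.
\end{equation}
Clearing denominators gives $\sum_sR_sG_s=0$, where $G_s=(w_s-w'_s)\prod_{s'\ne s}w'_{s'}$ is of order $dK$.

For each $i$, extend $(r_{s,i})_{s\in S}$ to a basis of $\R^{T_i}$, and consider the tensor product basis of $\R^T$. The function $R_sG_s$ is a combination of basis tensors whose $i$-th factor is $r_{s,i}$ for at least $n-dK$ indices $i$. If $n\ge2dK+1$, these indices are a strict majority, so different states use disjoint sets of basis tensors. Hence every $R_sG_s$ vanishes. Thus $w'=w$ and $\pi'=\pi$.

If $n\le4d$, write $R_{s_1}/R_{s_2}=F_1F_2F_3F_4$, where each factor is a positive function of at most $d$ coordinates. For small $c>0$, put
\[
w'_{s_1}=F_2,\qquad w_{s_1}=F_2+c/F_1,\qquad w'_{s_2}=1/F_4,\qquad w_{s_2}=1/F_4-cF_3,
\]
and $w_s=w'_s=1$ at the other states. These functions are positive, are of order $d$, and satisfy (\ref{E:logit}). So $\pi'=(w/w')\pi$ is admissible for an agent with stakes $w$. Since $\pi'(s_1,t)>\pi(s_1,t)$ for every $t$, we get $\mu'(s_1)>\mu(s_1)$.
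\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{P:rate}}}]
We use the notation from the proof of Theorem \ref{T:main}.

(a) For an admissible $\pi'$, the density $d\kappa'_s/d\kappa_s$ is proportional to $w_s/w'_s$. So Lemma \ref{L:upper}(ii) applies with $G=\Gamma^2$. Writing $\bar\delta_i=\sum_s\lambda(s)\delta_{s,i}$, we obtain from (\ref{E:compare})
\[
n\sigma\|v\|\le\sum_i\rho_i(v)\le\sum_i\bar\delta_i\le\log\Gamma .
\]
Choose $i$ with $\bar\delta_i\le(\log\Gamma)/n$. We have $\mu'(s)-\mu(s)=v_s\theta_s+\lambda(s)(\theta'_s-\theta_s)$ and $e_i\theta_s\le1$. So (\ref{E:compare}) gives $e_i\|\mu'-\mu\|\le\|v\|+\bar\delta_i/2$. The bound follows because $\sigma\le1$.

(b) Take a balanced $v$ whose norm is the minimum in the statement. Then $|v_s|\le\|v\|/2$, so $\lambda=\pi_S+v\gg0$. Let $\kappa'_s=\bigotimes_i(\kappa_{s,i}-z_i)$, which satisfies (\ref{E:construct}). We have $|z_i/\kappa_{s,i}|\le\|v\|/(2\varepsilon)\le1/2$, and therefore
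\[
|\log(d\kappa'_s/d\kappa_s)|\le n\|v\|/\varepsilon\le\tfrac12\log\Gamma .
\]
As $w_s$ is constant, Lemma \ref{L:data} shows that the stakes in the new model are $\Gamma$-bounded. So $\mu^v$ is in the identified set, and $\|\mu^v-\mu\|\ge\varepsilon\|v\|$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem[Douglas(1964)]{Douglas1964} Douglas, R.G. (1964). On extremal measures and subspace density. \textit{Michigan Mathematical Journal} 11, 243--246.

\bibitem[Dr\`eze(1987)]{Dreze1987} Dr\`eze, J.H. (1987). \textit{Essays on Economic Decisions under Uncertainty}. Cambridge University Press.

\bibitem[Kadane and Winkler(1988)]{KadaneWinkler1988} Kadane, J.B. and Winkler, R.L. (1988). Separating probability elicitation from utilities. \textit{Journal of the American Statistical Association} 83, 357--363.

\bibitem[Kakutani(1948)]{Kakutani1948} Kakutani, S. (1948). On equivalence of infinite product measures. \textit{Annals of Mathematics} 49, 214--224.

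\bibitem[Kang et al.(2016)]{Kang2016} Kang, H., Zhang, A., Cai, T.T. and Small, D.S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \textit{Journal of the American Statistical Association} 111, 132--144.

\bibitem[Karni et al.(1983)]{KSV1983} Karni, E., Schmeidler, D. and Vind, K. (1983). On state dependent preferences and subjective probabilities. \textit{Econometrica} 51, 1021--1031.

\bibitem[Kechris(1995)]{Kechris1995} Kechris, A.S. (1995). \textit{Classical Descriptive Set Theory}. Springer.

\bibitem[Koles\'ar et al.(2015)]{Kolesar2015} Koles\'ar, M., Chetty, R., Friedman, J., Glaeser, E. and Imbens, G.W. (2015). Identification and inference with many invalid instruments. \textit{Journal of Business \& Economic Statistics} 33, 474--484.

\bibitem[Lu(2019)]{Lu2019} Lu, J. (2019). Bayesian identification: a theory for state-dependent utilities. \textit{American Economic Review} 109, 3192--3228.

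\bibitem[Mononen(2024)]{Mononen2024} Mononen, L. (2024). State dependent utility and ambiguity. Working paper, Bielefeld University.

\bibitem[R\'enyi(1958)]{Renyi1958} R\'enyi, A. (1958). On mixing sequences of sets. \textit{Acta Mathematica Academiae Scientiarum Hungaricae} 9, 215--228.

\bibitem[Ross(1976)]{Ross1976} Ross, S.A. (1976). The arbitrage theory of capital asset pricing. \textit{Journal of Economic Theory} 13, 341--360.

\bibitem[Sadowski(2013)]{Sadowski2013} Sadowski, P. (2013). Contingent preference for flexibility: eliciting beliefs from behavior. \textit{Theoretical Economics} 8, 503--534.

\bibitem[Tsakas(2022)]{Tsakas2022} Tsakas, E. (2022). Belief identification with state-dependent utilities. arXiv:2203.10505.

\bibitem[Tsakas(2025)]{Tsakas2025} Tsakas, E. (2025). Belief identification by proxy. \textit{Review of Economic Studies}, doi:10.1093/restud/rdaf025. Statements and numbering cited from arXiv:2311.13394.

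\bibitem[Zygmund(1959)]{Zygmund1959} Zygmund, A. (1959). \textit{Trigonometric Series}, 2nd edition. Cambridge University Press.

\end{thebibliography}
\end{small}

\end{document}
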